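\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype,enumitem}
\usepackage{array,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\gap}{\bot}
\newcommand{\softO}{\widetilde O}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\BM}{\operatorname{BM}}
\newcommand{\win}{\operatorname{win}}
\setlist{topsep=4pt,itemsep=3pt}
\title{Dynamic Weighted Edit Distance with\\ Linear Dependence on the Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

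\begin{abstract}
\normalsize
We maintain the exact weighted edit distance $k$ of two strings under
insertions, deletions, and substitutions in deterministic worst-case
$\softO(1+k\min\{W,k\})$ time per update, where the costs are integers at
most $W$. The algorithm applies to every metric, and to arbitrary
substitution costs with a uniform gap cost. For these costs it answers a
question of Gorbachev and Kociumaka, who obtained $\softO(W^2k)$ and asked
whether the quadratic dependence on $W$ can be reduced. For a metric, $W$
can be replaced by the cost of the update itself. Initialization on strings
of total length $n$ takes $\softO(n+k^2)$ time. We also prove a matching
unconditional lower bound. With oracle access to the costs, an algorithm
needs $\Omega(Wk)$ time per update for $W\le k$, unless it spends
$\Omega(nk)$ time on initialization.
\end{abstract}

\section{Introduction}\label{sec:introduction}

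In the dynamic edit distance problem, two strings change one symbol at a
time, and their distance $k$ must be reported after every update. For unit
costs, running the algorithm of Landau and Vishkin~\cite{LV88} on a dynamic
string structure~\cite{MSU97} takes $\softO(k^2)$ time per update. Gorbachev
and Kociumaka~\cite{GK25} reduce this to $\softO(k)$. Their algorithm also
handles integer costs at most $W$, in $\softO(W^2k)$ time per update. They
ask whether the quadratic dependence on $W$ can be reduced, and they leave
the complexity for large integer costs open.

The two factors of $W$ have different causes. One update can raise the
distance by $W$, so about $k/W$ updates can create an instance of distance
$k$ that the algorithm has never examined. In addition, the algorithm stores
distances between the sides of rectangles in the edit grid as Monge
matrices. To make these distances finite, it adds a backward copy of every
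edge at cost $W+1$. A matrix for a band of width $k$ then takes $O(Wk)$
words. We show that the first factor is necessary, and we remove the second.

Our starting point is a lemma of Wang~\cite{Wan26}. The \emph{gap mass} of a
string is the cost of deleting all its symbols. Wang shows that, for metric
costs, cutting a prefix from each string raises the distance by at most the
difference between the gap masses of the two prefixes. This leads to a
static $O(n+k^2)$-time algorithm. We apply the lemma to a single edge. It
then says that walking along an edge backward, at its own cost, never gives
a shortcut. The edit grid can therefore be made undirected. In the
undirected grid, the size of a boundary matrix is linear in the gap mass of
the two strings, whatever the largest cost is. An alignment of cost $k$
stays in a band of gap mass $O(k)$, so matrices of size $O(k)$ suffice.

Two further steps turn this into an algorithm. We balance the hierarchy of
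matrices by gap mass, so that cheap and expensive symbols can be mixed
freely. We also schedule the construction of the matrices so that an update
of cost $c$ does $\softO(ck)$ work, and every matrix is finished before it
is needed.

\subsection{Our results}\label{sec:results}

Let $\Sigma$ be an alphabet and let $\gap\notin\Sigma$ denote a gap. A
\emph{cost function} $w$ gives each ordered pair over $\Sigma\cup\{\gap\}$ a
nonnegative integer cost, which is zero exactly when the two elements are
equal. The distance $D(X,Y)$ is the minimum cost of an alignment of $X$ with
$Y$. We call $w$ \emph{gap-Lipschitz} if inserting and deleting $a$ have the
same cost $g(a)=w(a,\gap)=w(\gap,a)$ and
\begin{equation}\label{eq:lipschitz}
 |g(a)-g(b)|\le w(a,b)\qquad\text{for all }a,b\in\Sigma\cup\{\gap\}.
\end{equation}
Every integer metric is gap-Lipschitz. So is every cost function in which
all insertions and deletions cost the same, even if its substitution costs
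are asymmetric or violate the triangle inequality.

An \emph{update} replaces $a$ by $a'\ne a$ at a given position of $X$ or
$Y$, where $a=\gap$ means an insertion and $a'=\gap$ a deletion. We use the
word RAM and access $w$ through a constant-time oracle. Symbols and costs
occupy $O(1)$ words. We assume a known bound $N$ on the string lengths, the
distances, and the number of updates, and $\softO$ hides factors
polylogarithmic in $N$.

\begin{theorem}\label{thm:main}
Let $w$ be gap-Lipschitz with values at most a given integer $W$. There is a
deterministic algorithm that reports $k=D(X,Y)$ and the edits of an optimal
alignment after every update, in worst-case time
\[
 \softO(1+k\min\{W,k\}).
\]
If $w$ is a metric, no bound $W$ is needed, and an update of cost
$c=w(a,a')$ takes worst-case time $\softO(1+k\min\{c,k\})$. In both cases,
initialization on strings of total length $n$ and distance $k$ takes
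$\softO(1+n+k^2)$ time.
\end{theorem}

The update time is optimal up to polylogarithmic factors for every relation
$W\le k$, unless initialization is much slower. The lower bound counts
oracle queries and needs no hardness hypothesis.

\begin{theorem}\label{thm:lower}
For all integers $2\le W\le k\le n$, there are two equal strings of length
$O(n)$ and a sequence of $O(n/W)$ updates with the following properties.
Under every integer metric with values at most $W$, the distance stays
$O(k)$. A randomized algorithm that, for every such metric, reports each
distance correctly with probability at least $2/3$ makes $\Omega(nk)$
expected oracle queries for one of them. Hence it takes $\Omega(nk)$ time
for initialization or $\Omega(Wk)$ amortized time per update.
\end{theorem}

\begin{remark}
The algorithm of~\cite{GK25} allows arbitrary integer costs. Our theorems
settle the dependence on $W$ for metric and gap-Lipschitz costs. We do not
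improve the $\softO(W^2k)$ bound for other costs.
\end{remark}

Table~\ref{tab:comparison} lists the earlier bounds. Its $\softO(k^2)$
entries come from rerunning Wang's algorithm after each update, as in
Lemma~\ref{lem:frontier}.

\begin{table}[H]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
Integer cost model & Previous bound~\cite{GK25,Wan26} & This paper\\
\midrule
Gap-Lipschitz, costs at most $W\le k$
 & $\softO(\min\{W^2k,k^2\})$ & $\softO(Wk)$\\
Arbitrary metric, update of cost $c\le k$
 & $\softO(k^2)$ & $\softO(ck)$\\
\bottomrule
\end{tabular}
\caption{Worst-case update times when the current distance is $k\ge1$.}
\label{tab:comparison}
\end{table}

\subsection{Related work}\label{sec:related}

Charalampopoulos, Kociumaka, and Mozes~\cite{CKM20} maintain unit-cost edit
distance in $\softO(n)$ time per update. They keep a hierarchy of boundary
matrices and multiply them with Tiskin's algorithm~\cite{Tis15}.
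Gawrychowski, Gorbachev, and Kociumaka~\cite{GGK25} give the more general
multiplication algorithm that we use. Undirected grids for unit costs appear
in work of Charalampopoulos, Kociumaka, and Wellnitz~\cite{CKW22}.

Our outline follows Gorbachev and Kociumaka~\cite{GK25}, who build on the
static algorithm of Cassis, Kociumaka, and Wellnitz~\cite{CKW23}. From these
papers we take the principle that two cheap alignments can stay apart only
over a compressible substring. We also take the sharing of boundary matrices
between repeated substrings, the recursive traceback, and periodic restarts.
Their versions measure substrings by length. We prove the versions for gap
mass in full.

Lemma~\ref{lem:potential} is due to Mader, Tavasoli, and Wang~\cite{MTW26}
and Das, Kipouridis, and Kociumaka~\cite{DKK26}, who use it for
approximation. Lemmas~\ref{lem:removal} and~\ref{lem:frontier} are due to
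Wang~\cite{Wan26}, who does not consider updates.

For arbitrary real costs of at least one and a fixed threshold $k$, Boneh,
Gorbachev, and Kociumaka~\cite{BGK25} obtain $\softO(k^{3-\gamma})$ update
time after $\softO(nk^\gamma)$ preprocessing, for $0\le\gamma\le1$. Their
lower bounds hide a hard instance a few updates away from two equal strings.
These bounds assume the APSP Hypothesis, which has since been
refuted~\cite{AV26}. Our lower bound uses the same hiding idea with a static
query bound of the kind proved by Huang~\cite{Hua88}.

\section{Preliminaries}\label{sec:preliminaries}

Throughout, $w$ is gap-Lipschitz.

\paragraph{Strings and alignments.}
Positions start at zero, and $Z[i,j)$ denotes $Z[i]\cdots Z[j-1]$. The
\emph{edit grid} of $U$ and $V$ has the vertices $(i,j)$ with $0\le i\le|U|$
and $0\le j\le|V|$. Edges lead from $(i,j)$ to $(i+1,j)$, $(i,j+1)$, and
$(i+1,j+1)$, at costs $g(U[i])$, $g(V[j])$, and $w(U[i],V[j])$. An edge of
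cost zero is a \emph{match}. The other edges are \emph{edits} and cost at
least one. An \emph{alignment} is a path from $(0,0)$ to $(|U|,|V|)$, and we
represent it by its list of edits. For vertices, $u\le v$ means inequality
in both coordinates.

\paragraph{Dynamic strings.}
Mehlhorn, Sundar, and Uhrig~\cite{MSU97} maintain a family of strings under
nondestructive splits, concatenations, and equality tests, deterministically
and in polylogarithmic time per operation. We keep $X$ and $Y$ in this
structure and in persistent balanced trees. Every current or past version
then supports symbol access in $\softO(1)$ time. By binary search, it also
supports \emph{extension queries} in $\softO(1)$ time. These ask for the
longest common prefix or suffix of two substrings.

\paragraph{Gap masses.}
The \emph{gap mass}, or simply the mass, of $Z$ is
$\mu(Z)=\sum_i g(Z[i])\ge|Z|$. The \emph{offset} of a vertex in the grid of
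$U$ and $V$ is $\delta(i,j)=\mu(U[0,i))-\mu(V[0,j))$. The next three lemmas
are stated for metrics in their sources. We recall the arguments to show
that~\eqref{eq:lipschitz} suffices.

\begin{lemma}[\cite{MTW26,DKK26}]\label{lem:potential}
Every path from $u$ to $v$ costs at least $|\delta(v)-\delta(u)|$.
\end{lemma}
\begin{proof}
An edge that pairs $a$ with $b$, one of which may be $\gap$, changes the
offset by $g(a)-g(b)$. Apply~\eqref{eq:lipschitz} to each edge.
\end{proof}

\begin{lemma}[\cite{Wan26}]\label{lem:removal}
For all strings $U,V,P,P'$,
\[
 D(U,V)\le\min\{D(UP,VP'),\,D(PU,P'V)\}+|\mu(P)-\mu(P')|.
\]
In particular, a common prefix or suffix does not affect the distance.
\end{lemma}
\begin{proof}
On an optimal alignment of $UP$ with $VP'$, take the last vertex
$(i,j)\le(|U|,|V|)$. One of its coordinates is tight, say $i=|U|$. The rest
of the path aligns $P$ with $SP'$, where $S=V[j,|V|)$. By
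Lemma~\ref{lem:potential}, it costs at least $\mu(S)-|\mu(P)-\mu(P')|$.
Replacing it by the insertion of $S$ gives the first bound. Reversing the
strings gives the second. For $P=P'$, matching the two copies gives the
opposite inequalities.
\end{proof}

\begin{lemma}[\cite{Wan26}]\label{lem:frontier}
Given symbol access and extension queries, we can compute $k=D(X,Y)$ and an
optimal alignment in $\softO(1+k^2)$ time.
\end{lemma}
\begin{proof}
Guess a threshold by doubling. For each cost $s$ up to the threshold and
each offset in $[-s,s]$, store the farthest vertex found with that cost and
offset, together with its predecessor. Start from $(0,0)$, advance every
vertex along matches before storing it, and try the edits leaving the stored
vertices in order of cost. Moving to a farther vertex with the same offset
does not increase the remaining distance, by Lemma~\ref{lem:removal}.
Suppose that the cost and the remaining distance of a stored vertex sum to
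$k$. Unless this vertex is $(|X|,|Y|)$, the first edit of an optimal
completion yields a stored vertex of larger cost with the same property.
Hence $(|X|,|Y|)$ is stored at cost $k$, and it cannot be stored at a
smaller cost.
\end{proof}

\paragraph{Charges.}
The \emph{charge} of an update that replaces $a$ by $a'$ is $w(a,a')$ in the
metric case of Theorem~\ref{thm:main}, and $W$ in the general case.

\begin{lemma}\label{lem:charge}
An update changes the distance, and the mass of the updated string, by at
most its charge.
\end{lemma}
\begin{proof}
The bound on the mass is~\eqref{eq:lipschitz}. View an alignment as a
sequence of pairs over $\Sigma\cup\{\gap\}$, and allow free pairs
$(\gap,\gap)$. The update replaces $a$ by $a'$ in one pair. This raises the
cost by at most $W$, and by at most $w(a,a')$ for a metric. The same
argument applies to the inverse update.
\end{proof}

\paragraph{Monge matrices.}
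The \emph{density} of a matrix $M$ at $(a,b)$ is
\[
 M[a,b+1]+M[a+1,b]-M[a,b]-M[a+1,b+1].
\]
The matrix is \emph{Monge} if all densities are nonnegative. Its \emph{core}
is the list of nonzero densities and their positions. We represent $M$ by
its first row, first column, and core, and their total length is the
\emph{size} of $M$. The min-plus product is
$(M\otimes M')[a,b]=\min_j(M[a,j]+M'[j,b])$.

\begin{lemma}[{\cite[Theorem 1.2 and Sections 2 and 4]{GGK25}}]\label{lem:monge}
The min-plus product of two Monge matrices of total size $s$ is Monge and
can be computed deterministically in $O(s\log s)$ time. After $O(s\log s)$
preprocessing, any entry of a matrix of size $s$ can be read in $O(\log s)$
time.
\end{lemma}

We preprocess every matrix that we compute in this way. A contiguous
submatrix can then be extracted in $\softO(s)$ time by reading its first row
and column and filtering the core.

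\section{The undirected edit grid}\label{sec:undirected}

Let $\dist$ be the shortest-path distance in the grid of $U$ and $V$ when
every edge can be used in both directions at the same cost.

\begin{lemma}\label{lem:undirected}
Let $u=(i,j)$ and $v=(i',j')$. If $u\le v$, then
$\dist(u,v)=D(U[i,i'),V[j,j'))$. If $(i'-i)(j'-j)\le0$, then
$\dist(u,v)=|\delta(v)-\delta(u)|$.
\end{lemma}
\begin{proof}
Both values are costs of undirected paths. In the second case, the path
first changes one coordinate and then the other.

For the lower bounds, fix $u$. Put $f(v)=D(U[i,i'),V[j,j'))$ if $v\ge u$,
and $f(v)=|\delta(v)-\delta(u)|$ otherwise. The two formulas agree when
$v\ge u$ and $v$ shares a coordinate with $u$. Since $f(u)=0$, it suffices
to show $|f(v)-f(v')|\le t$ for every edge $v\to v'$ of cost $t$.

If $v\not\ge u$, the second formula is valid at both endpoints, and
Lemma~\ref{lem:potential} applies. If $v\ge u$, then $f(v')\le f(v)+t$
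because the edge extends an alignment. Lemmas~\ref{lem:removal}
and~\ref{lem:potential} give
$f(v)\le f(v')+|\delta(v')-\delta(v)|\le f(v')+t$.
\end{proof}

Thus the distance between two vertices of a rectangle is the same in the
rectangle as in the whole grid. The \emph{inputs} of the grid are the
vertices on the boundary path from $(0,|V|)$ through $(0,0)$ to $(|U|,0)$.
The \emph{outputs} lie on the boundary path with the same endpoints through
$(|U|,|V|)$. The \emph{boundary matrix} $\BM(U,V)$ lists the distances from
inputs to outputs, in these orders. It is Monge. Indeed, by planarity a
shortest path from input $a$ to output $b+1$ meets one from input $a+1$ to
output $b$, and we can exchange their tails.

\begin{corollary}\label{cor:size}
Let $M$ be an integer Monge matrix whose rows $a$ and $a+1$ differ by at
most $t$ in every column. Then at most $2t$ core elements lie in row $a$.
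Consequently, $\BM(U,V)$ has size $O(1+\mu(UV))$. If one of the strings is a
single symbol and the other is $S$, the size is $O(1+\mu(S))$.
\end{corollary}
\begin{proof}
The densities in row $a$ are nonnegative integers, and their sum telescopes
to at most $2t$. Consecutive inputs are joined by an undirected edge, so
their rows differ by at most its cost. These costs sum to $\mu(UV)$. The
edge of a single symbol accounts for one row of densities, which has only
$|S|+1$ entries.
\end{proof}

\begin{lemma}\label{lem:join}
Given $\BM(U,V)$ and $\BM(U',V)$ of total size $s$, we can compute
$\BM(UU',V)$ in $\softO(s)$ time. The same holds for concatenation in the
second argument. For a symbol $a$, we can compute $\BM(a,S)$ and $\BM(S,a)$
in $\softO(1+\mu(S))$ time.
\end{lemma}
\begin{proof}
Assume that $U$ and $U'$ are nonempty. The line $i=|U|$ splits the inputs
into a left and a right part that share one vertex, and it splits the
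outputs in the same way. This gives four submatrices, and every contiguous
$2\times2$ submatrix lies in one of them. The left-to-left and
right-to-right parts are submatrices of the given matrices. Every path from
left to right meets the line, so the left-to-right part is the min-plus
product of two such submatrices. By Lemma~\ref{lem:undirected}, the entry
for a right input $u$ and a left output $v$ is $\delta(u)-\delta(v)$, so the
last part has an empty core. Lemma~\ref{lem:monge} gives the time bound. We
call this operation a \emph{join}.

For the last claim, halve $S$ recursively and join the results. By
Corollary~\ref{cor:size}, each level of the recursion takes $\softO(\mu(S))$
time.
\end{proof}

If one string is empty, the grid is a path. The core of its boundary matrix
is diagonal and can be written down directly.

\section{Locality of changes}\label{sec:locality}

The algorithm works in \emph{sessions}. A session has a fixed nonempty
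\emph{base string} $Z$ and an integer \emph{budget} $K$. The positions of
$Z$ are called \emph{cells}. Cell $p$ holds strings $X_p$ and $Y_p$, both
initially equal to $Z[p]$. For an interval $I$ of cells, $X_I$ and $Y_I$ are
the concatenations over $I$, and $X$ and $Y$ are those over all cells.

A session receives a sequence of \emph{changes}. It first receives the edits
of an alignment of $Z$ with some string. These are applied to $Y$, and each
is charged its cost. It then receives updates with their charges. The total
charge is at most $K$. Every change belongs to one cell, and an insertion on
a cell boundary may be assigned to either side.

The \emph{load} $\lambda(I)$ is the total charge of the changes made so far
in $I$. Each change alters the mass of one string by at most its charge.
Moreover,
\begin{equation}\label{eq:load}
 D(X_I,Y_I)\le\lambda(I).
\end{equation}
This holds during the initial edits because they form an alignment, and
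Lemma~\ref{lem:charge} preserves it afterwards. In this section we split the
distance into independent parts, each over a compressible interval of $Z$.

\subsection{Phrases}

An interval $[a,b)$ is a \emph{$d$-phrase} if it is a single cell or has a
\emph{shift} $s\ge1$ with
\[
 Z[a,b)=Z[a-s,b-s)\qquad\text{and}\qquad\mu(Z[a-s,a))\le2d.
\]
In the second case $s\le2d$, and $Z[a-s,b)$ has period $s$, so all its
substrings of length $s$ have the same mass. Hence every subinterval of a
$d$-phrase is a $d$-phrase. Let $z_d(I)$ be the least number of $d$-phrases
that cover $I$. It is monotone and subadditive in $I$, and it does not
increase with $d$.

Fix an optimal alignment of $X$ with $Y$. Call $p\in\{0,\ldots,|Z|\}$
\emph{visited} if the alignment contains the vertex
$r_p=(|X_{[0,p)}|,|Y_{[0,p)}|)$. The indices $0$ and $|Z|$ are visited. A
\emph{stretch} is an interval $[p,q)$ between consecutive visited indices. A
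stretch of load zero is aligned by matches alone, so it is a single cell.

\begin{lemma}\label{lem:stretch}
If a stretch $I$ has load $1\le\lambda\le d$, then $z_d(I)\le16\lambda$.
\end{lemma}
\begin{proof}
Let $I=[p,q)$ have at least two cells. The subpath from $r_p$ to $r_q$ costs
at most $\lambda$ by~\eqref{eq:load}. Call a cell \emph{dirty} if it has
positive load and \emph{clean} otherwise. At most $\lambda$ cells of $I$ are
dirty, and they hold at most $3\lambda$ symbols of $X$ and $Y$ together.

Call an edge of the subpath \emph{regular} if it matches $X_x$ with $Y_y$
for clean cells $x$ and $y$, and denote it by $\langle x,y\rangle$. We have
$x\ne y$, since otherwise $x$ and $x+1$ would both be visited. Every other
edge is an edit or uses a symbol of a dirty cell, so at most $4\lambda$
edges are irregular.

Group consecutive regular edges into maximal runs
$\langle x,y\rangle,\langle x+1,y+1\rangle,\ldots$. A run ends at $r_q$,
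before an irregular edge, or before a dirty cell in one of the two strings.
There are therefore at most $1+4\lambda+2\lambda\le7\lambda$ runs. For a run
of length $\ell$ that starts with $\langle x,y\rangle$, we have
$Z[x,x+\ell)=Z[y,y+\ell)$, and Lemma~\ref{lem:potential} gives
\[
 |\mu(X_{[p,x)})-\mu(Y_{[p,y)})|\le\lambda.
\]
Undoing the changes alters this difference by at most $\lambda$. The
substring of $Z$ between $x$ and $y$ thus has mass at most $2\lambda$, and
the interval of length $\ell$ starting at $\max\{x,y\}$ is a $d$-phrase.

Suppose that both symbols of a clean cell $h$ lie on regular edges
$\langle h,y\rangle$ and $\langle x,h\rangle$. The path is monotone, so
$y<h$ or $x<h$, and one of these phrases covers $h$. Every remaining cell is
dirty or has a symbol on an irregular edge. We cover these at most
$9\lambda$ cells individually.
\end{proof}

\subsection{Windows and clusters}

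Halve the interval of all cells recursively, and call the resulting
intervals \emph{nodes}. The \emph{anchor} of a node is the index at which it
is split, or its left endpoint if it is a single cell. A \emph{scale} is a
power of two between $1$ and $16K$. For a node $Q$ with anchor $a$ and a
scale $d$, the \emph{window} $\win(Q,d)$ is the largest interval
$[p,q)\subseteq Q$ with $p\le a\le q$ and
\[
 z_d([p,a))\le16d,\qquad z_d([a,q))\le16d.
\]
Windows depend only on $Z$. The longest $d$-phrase that starts or ends at a
given index can be found with one extension query for each of at most $2d$
shifts. Greedy parsing from the anchor therefore finds the window, with a
partition into at most $32d$ phrases, in $\softO(d^2)$ time.

Let $Q_I$ be the smallest node that contains an interval $I$. Its anchor
lies between the endpoints of $I$, so
\begin{equation}\label{eq:window}
 z_d(I)\le16d\quad\Longrightarrow\quad I\subseteq\win(Q_I,d).
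\end{equation}
A window of scale $d$ is \emph{saturated} if its load exceeds $d/2$. A
\emph{cluster} is a maximal interval covered by saturated windows.

\begin{lemma}\label{lem:clusters}
Cells outside the clusters have load zero, and
$D(X,Y)=\sum_J D(X_J,Y_J)$, where $J$ ranges over the clusters. For a
cluster $J$, let $d$ be the scale with $8\lambda(J)\le d<16\lambda(J)$. Then
$\win(Q_J,d)$ contains $J$ and is not saturated.
\end{lemma}
\begin{proof}
Let $I$ be a stretch of positive load and choose the scale $d'$ with
$d'/2<\lambda(I)\le d'$. By Lemma~\ref{lem:stretch} and~\eqref{eq:window},
$\win(Q_I,d')$ contains $I$. This window is saturated, so $I$ lies in a
cluster. All other stretches are single cells of load zero. Thus each
cluster is a union of stretches, and the alignment costs nothing outside the
clusters. This proves the first claim.

Take a minimal cover of $J$ by saturated windows $I_i$ of scales $d_i$. They
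lie in $J$, and by minimality no cell belongs to three of them. Hence
\[
 \sum_i d_i<2\sum_i\lambda(I_i)\le4\lambda(J)\le d/2.
\]
It follows that $z_d(J)\le\sum_i32d_i\le16d$, so $J\subseteq\win(Q_J,d)$
by~\eqref{eq:window}. If this window were saturated, it would equal $J$ by
maximality. This is impossible because $\lambda(J)\le d/8$.
\end{proof}

\section{The dynamic algorithm}\label{sec:algorithm}

We build one data structure for each window. In Sections~\ref{sec:layers}
and~\ref{sec:band}, we fix a scale $d$ and replace $w$ by $\min\{w,3d\}$.
The capped function is gap-Lipschitz, and alignments of cost at most $d$ are
the same under both functions. A $d$-phrase remains a $d$-phrase, and a
change still alters a mass by at most its charge.

\subsection{Layered strings}\label{sec:layers}

All strings in this subsection have mass at most $10d$. Let
$H=\lceil\log_2(10d)\rceil$. A \emph{layering} of a string partitions it
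into \emph{pieces} on each level $h=0,\ldots,H$. The pieces on level $0$ are
the symbols. A piece on a higher level is a concatenation of pieces on the
level below, its \emph{children}. A piece on level $h$ is \emph{light} if
its mass is at most $2^h$. We require two properties.
\begin{enumerate}[label=(L\arabic*),leftmargin=*]
\item Every piece is light or consists of a single symbol.
\item Two adjacent pieces on level $h$ have total mass greater than $2^h$.
\end{enumerate}
These imply that level $h$ has $O(d/2^h)$ pieces, that a piece has at most
three children, and that a nonempty string is one light piece on level $H$.
Pieces are immutable records with identifiers and may be shared. A layering
lists its pieces explicitly on each level.

We store boundary matrices in a balanced search tree indexed by pairs of
identifiers. Two layered strings are \emph{linked} if $\BM(P,P')$ and
$\BM(P',P)$ are stored for all light pieces $P$ of one and $P'$ of the other
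on the same level. The boundary matrix of two linked strings is then
available on level $H$.

\begin{lemma}\label{lem:splice}
Let $S$ be a concatenation of at most three parts, each a single symbol or a
substring of a layered string, called a source. We can layer $S$ in
$\softO(d)$ time. Afterwards, any layered string $V$ that is linked to all
sources can be linked to $S$ in $\softO(d)$ time.
\end{lemma}
\begin{proof}
We layer $S$ from the bottom up. A piece is \emph{old} if it is taken from a
source and \emph{new} otherwise. On each level, the old pieces of each part
will form one consecutive run of pieces of its source. Level $0$ has at most
three new pieces.

On level $h\ge1$, keep every source piece whose children all lie in the run
on level $h-1$. This leaves at most two pieces at each end of a run without
a parent. Give each of them, and each new piece on level $h-1$, a new parent
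of its own. While two adjacent pieces have total mass at most $2^h$, replace
them by one new piece with all their children. The result satisfies (L1)
and~(L2).

By (L2) for the sources, two old pieces of the same part are never merged,
so runs shrink only at their ends. At most two merges combine two old
pieces, and no other merge increases the number of new pieces. This number
therefore grows by at most $14$ per level and is always $O(H)$. Each level
takes $O(d)$ time.

To link $S$ to $V$, process the levels in increasing order. Pairs with an
old piece of $S$ are already stored, and a pair on level $0$ takes constant
time. For a new light piece of $S$ and a light piece of $V$ on level
$h\ge1$, join the matrices of the at most nine pairs of children. If both
children are light, their matrices are stored. Otherwise one child is a
single symbol, and we use the last part of Lemma~\ref{lem:join}. All strings
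involved have mass at most $2^h$, so the pair takes $\softO(2^h)$ time.
Level $h$ has $O(Hd/2^h)$ such pairs.
\end{proof}

If the sources are linked to each other and to themselves, we can link $S$
to every source. A further application with $V=S$ then links $S$ to itself.

\subsection{The band of a window}\label{sec:band}

\begin{lemma}\label{lem:band}
Given a partition of an interval $I$ into $O(d)$ many $d$-phrases with their
shifts, we can build the following structure for the initial contents of $I$
in $\softO(d^2)$ time. While $\lambda(I)\le d$, it processes each change in
$I$ in $\softO(d)$ time. For any interval $J\subseteq I$, it returns
$D(X_J,Y_J)$ and an optimal alignment in $\softO(d)$ time.
\end{lemma}
\begin{proof}
Turn the first $2d$ cells of $I$ into single-cell phrases. Every remaining
phrase with a shift then copies from inside $I$.

\emph{Blocks.} We cut $I$ into blocks from left to right. Suppose that the
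next cell is $a$ and that its phrase ends at $b$. If the phrase has a shift
$s$, let $\ell$ be the least multiple of $s$ such that $\ell/s$ periods have
mass at least $4d$. This mass is below $6d$. If $b-a\ge\ell$, cut a run of
$\lfloor(b-a)/\ell\rfloor$ equal blocks of length $\ell$. In all other
cases, cut the shortest block of mass at least $6d$, or the rest of $I$ if
there is none. This block forms a run by itself and contains the rest of the
phrase. Each phrase starts at most two runs, so we obtain $O(d)$ runs in
$\softO(d^2)$ time. Every block has mass below $9d$, and all but the last
have mass at least $4d$.

Blocks are fixed intervals of cells. Let $U_i$ and $V_i$ be the current
contents of block $i$ in $X$ and $Y$. Their masses stay below $10d$ and,
except in the last block, at least $3d$. We keep these strings layered, with
$U_i$ linked to $V_j$ whenever $|i-j|\le1$.

\emph{Initial links.} Initially, all strings of a run share one layering.
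Let $P$ be the block before the run, or the empty string for the first run.
We grow a prefix $S$ of the first block of the run and keep $P$ and $S$
linked to each other and to themselves. A single-cell phrase takes one
application of Lemma~\ref{lem:splice}. For a phrase with shift $s$, the
preceding $s$ symbols lie in $I$ and have mass at most $2d$, so they form a
suffix of $PS$. We append them and repeatedly double the appended part,
stopping at the end of the phrase or block. This takes $O(\log(2d))$
applications. Only $O(d)$ pairs of a phrase and a first block intersect, so
the total time is $\softO(d^2)$.

\emph{Gates.} Consider an interval $J\subseteq I$. Restrict the blocks to
$J$ and number them $1,\ldots,t$. Let $x_i=|U_1\cdots U_i|$ and
$y_i=|V_1\cdots V_i|$, with $y_{-1}=0$ and $y_{t+1}=y_t$. In the grid of
$X_J$ and $Y_J$, define the \emph{gates}
\[
 G_i=\{(x_i,y):y_{i-1}\le y\le y_{i+1}\},\qquad0\le i\le t,
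\]
each ordered by decreasing $y$. Let $M_i$ be the matrix of distances from
$G_{i-1}$ to $G_i$. It is a contiguous submatrix of
$\BM(U_i,V_{i-1}V_iV_{i+1})$, where $V_0$ and $V_{t+1}$ are empty. The links
and two joins give it in $\softO(d)$ time. Consecutive rows of $M_i$ differ
by at most the cost of the edge between their vertices, and min-plus
multiplication on the right preserves this property. By
Corollary~\ref{cor:size}, every product $M_a\otimes\cdots\otimes M_b$ has
size $O(d)$.

We claim that for $0<i<t$, every vertex $(x_i,y)$ of an optimal alignment
lies in $G_i$. By~\eqref{eq:load} and Lemma~\ref{lem:potential},
$|\delta(x_i,y)|\le d$. Also $|\delta(x_i,y_i)|\le\lambda(J)\le d$. The
substring of $Y_J$ between $y$ and $y_i$ thus has mass at most $2d$. If the
vertex were outside $G_i$, this substring would contain some $V_j$ with
$1<j<t$, whose mass is at least $3d$. This proves the claim.

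The entry of $M_a\otimes\cdots\otimes M_b$ at $(u,v)$ is always at least
$\dist(u,v)$. By the claim, equality holds when $u\le v$ lie on a common
optimal alignment. In particular, $M_1\otimes\cdots\otimes M_t$ contains
$D(X_J,Y_J)$ as the entry from $(0,0)$ to $(x_t,y_t)$.

\emph{Changes and queries.} We maintain the sequence of matrices $M_i$ for
$J=I$. It consists of $O(d)$ groups of equal consecutive matrices, initially
at most three for each run of blocks. The groups are the leaves of a
balanced tree. A leaf stores the product of its group, computed by repeated
squaring, and an inner vertex stores the product of its children. Building
the tree takes $\softO(d^2)$ time.

We locate a change by scanning the runs and the at most $d$ changed cells.
It alters one $U_i$ or $V_i$. Lemma~\ref{lem:splice} layers the new string
from a prefix of the old one, at most one symbol, and a suffix, and it
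restores the at most three links. At most three matrices change. We split
them off from their groups and repair the tree with $\softO(1)$ products.

For a query, we temporarily cut the first and last block of $J$ with
Lemma~\ref{lem:splice} and compute the first two and last two matrices for
$J$. The other matrices are the same as for $I$, and the tree gives their
product with $\softO(1)$ multiplications. Changes and distance queries thus
take $\softO(d)$ time.

\emph{Traceback.} Every product or join records its two operands and the
lengths of the strings they span. The recursion through these records has
depth $\softO(1)$. A call receives a matrix at a known place in the grid and
an entry $(u,v)$ such that $u\le v$ lie on a common optimal alignment. The
entry equals $e=\dist(u,v)$. If $e=0$, there are no edits to report. A grid
of two single symbols, or one with an empty string, is handled directly. If
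$u$ and $v$ lie in one operand of a join, we recurse into that operand.

Otherwise, we find a vertex $m$ on the separating line or gate such that
$u\le m\le v$ and the entries $(u,m)$ and $(m,v)$ of the operands sum to
$e$. The optimal alignment contains such a vertex. By
Lemma~\ref{lem:undirected}, any such vertex lies on an optimal alignment
with $u$ and $v$, so we can recurse on both sides. Each insertion or
deletion costs at least one, so the coordinate difference of $m$ is within
$e$ of that of $u$. We therefore test at most $2e+1$ vertices. The values
$e$ at one depth sum to at most $d$, and the traceback takes $\softO(d)$
time.
\end{proof}

\subsection{Correctness and running time}\label{sec:sessions}

A session builds its bands gradually. It has a \emph{job} for each node $Q$
and scale $d$, created when the first change reaches $Q$. The job has a
queue of tasks. Its first task computes $\win(Q,d)$ and builds the structure
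of Lemma~\ref{lem:band} for it. Every change in $Q$ adds one task. If the
change lies in the window, this task adds its charge to the load of the
window. It then passes the change to the structure, unless the window is now
saturated.

Choose $\tau=\softO(1)$ so that the first task takes at most $\tau d^2$
steps and each other task at most $\tau d$ steps. An operation on the
dynamic strings counts as one indivisible step.
Algorithm~\ref{alg:session} gives the schedule.

\begin{algorithm}[t]
\caption{A session with base string $Z$ and budget $K$}\label{alg:session}
\begin{algorithmic}[1]
\Procedure{Change}{a change of charge $c$ in cell $p$}
  \ForAll{nodes $Q$ containing $p$ and scales $d$}
    \State Append the change to the queue of job $(Q,d)$
    \State Run the job for $17\tau cd$ steps or until its queue is empty
  \EndFor
\EndProcedure
\Function{Query}{}
  \State Merge the saturated windows into clusters
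  \ForAll{clusters $J$}
    \State Let $d$ be the scale with $8\lambda(J)\le d<16\lambda(J)$
    \State Obtain $D(X_J,Y_J)$ and an optimal alignment from job $(Q_J,d)$
  \EndFor
  \State \Return the sum of the distances and the combined list of edits
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:session}
A session can be created in $\softO(1)$ time and processes a change of
charge $c$ in $\softO(cK)$ time. A query returns $D(X,Y)$ and an optimal
alignment in $\softO(K)$ time.
\end{lemma}
\begin{proof}
\emph{Correctness.} We show that the queue of job $(Q,d)$ is empty between
changes whenever $\lambda(Q)\ge d/16$. Once the queue has been emptied, every
later change supplies enough steps for its own task. Until then, the job
uses all its steps. It has received at most $\lambda(Q)$ changes, and
\[
 17\tau d\,\lambda(Q)\ge\tau d^2+\tau d\,\lambda(Q),
\]
so these steps suffice for all its tasks.

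A saturated window $\win(Q,d)$ has $\lambda(Q)>d/2$, so its job has detected
the saturation. The query therefore finds the correct clusters. For a
cluster $J$ and its scale $d$, we have $\lambda(Q_J)\ge\lambda(J)>d/16$, so
job $(Q_J,d)$ has an empty queue. By Lemma~\ref{lem:clusters}, its window
contains $J$ and is not saturated. Its structure is thus up to date.
Lemmas~\ref{lem:clusters} and~\ref{lem:band} show that the answer is
correct.

\emph{Running time.} We keep a sorted list of the at most $K$ changed cells
with their loads and lengths. A scan of this list converts between positions
and cells. A cell lies in $\softO(1)$ nodes and the scales sum to $O(K)$, so
a change takes $\softO(cK)$ time. There are $\softO(K)$ jobs, so sorting
finds the clusters and their loads in $\softO(K)$ time. A cluster $J$ takes
$\softO(\lambda(J))$ time, and these loads sum to at most $K$.
\end{proof}

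It remains to keep the budget proportional to the current distance. We do
this by global rebuilding~\cite{Ove83}, measuring time by charge.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We put one fixed symbol in front of both strings so that base strings are
nonempty. By Lemma~\ref{lem:removal}, the distance is unchanged, and the
proof of that lemma converts an optimal alignment back in $O(1+k)$ time.

The updates are divided into rounds. Let $\kappa$ be one more than the
distance at the start of a round. At that moment we hold an optimal
alignment and an \emph{active} session for the current strings. Its budget
is at most $6\kappa$, and at least $\kappa/2$ of it is unused. We create a
\emph{standby} session with the current $X$ as its base string and budget
$3\kappa$, and we queue the edits of the alignment for it. Their total
charge is below $\kappa$. Let $\tau'=\softO(1)$ be such that this session
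processes a change of charge $c$ within $\tau'c\kappa$ steps.

\emph{Small updates.} An update of charge $c\le\kappa/4$ is applied to the
active session, and a query gives the output. We also queue the update for
the standby session and run that session for $5\tau'c\kappa$ steps or until
it is up to date. The round ends as soon as its total charge $C$ reaches
$\kappa/4$. Thus $C<\kappa/2$ throughout, and the active session stays
within its budget. By Lemma~\ref{lem:charge}, the current distance satisfies
\begin{equation}\label{eq:round}
 \kappa/2<k+1<3\kappa/2.
\end{equation}
In particular $c\le k$, and the update takes
$\softO(c\kappa)=\softO(k\min\{c,k\})$ time.

At the end of the round, the standby session has been offered
$5\tau'C\kappa\ge\tau'(\kappa+C)\kappa$ steps. As in
Lemma~\ref{lem:session}, it is then up to date, and it becomes the active
session. More than $3\kappa/2$ of its budget $3\kappa$ is unused.
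By~\eqref{eq:round}, it meets both conditions for the next round.

\emph{Large updates.} After an update of charge $c>\kappa/4$, the distance
satisfies $k<3\kappa/2+c<7c$. We abandon both sessions and compute $k$ and
an optimal alignment by Lemma~\ref{lem:frontier}. We create an active
session with base string $X$ and budget $3(k+1)$, apply the edits of the
alignment to it, and start a new round. This takes
$\softO(1+k^2)=\softO(1+k\min\{c,k\})$ time.

\emph{Initialization.} We build the dynamic strings in $\softO(1+n)$ time
and continue as after a large update. Both update bounds now follow from the
definition of the charge.
\end{proof}

\section{A matching lower bound}\label{sec:lower}

Let $A$ and $B$ be strings whose symbols have gap cost one. Let $\#$ be a
further symbol at distance $W\ge1$ from every other symbol and from $\gap$.
Starting with two copies of $A\#^tB$, we can force a comparison of $A$ with
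$B$ by $2t$ insertions.

\begin{lemma}\label{lem:gadget}
If $tW\ge2|AB|$, then
\[
 D(\#^tA\,\#^tB,\;A\,\#^tB\,\#^t)=|AB|+D(A,B).
\]
\end{lemma}
\begin{proof}
Insert $A$, match the first runs of $\#$, align $A$ with $B$, match the
second runs, and delete $B$. This costs $|AB|+D(A,B)\le2|AB|\le tW$.

An alignment that has no match in one of the four runs costs at least $tW$.
Consider an alignment with a match in every run. Some match joins the two
first runs, since otherwise each first run would be matched to the opposite
second run, and these matches would cross. Likewise, some match joins the
two second runs. Cut the alignment at these two matches and replace every
$\#$ by a gap. The cost does not increase. The three parts now insert $A$,
align $A$ with $B$, and delete $B$, so they cost at least $|AB|+D(A,B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $r=\lfloor n/k\rfloor$ and $t=\lceil4k/W\rceil\le5k/W$. Take strings
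$A_1,B_1,\ldots,A_r,B_r$ of length $k$ whose $2rk$ symbols are all distinct.
Let $Z_i=A_i\#^tB_i$, and start with $X=Y=Z_1\cdots Z_r$. For each $i$ in
turn, insert $\#^t$ before $Z_i$ in $X$ and after $Z_i$ in $Y$, and then
delete these symbols again. There are $4rt=O(n/W)$ updates, and the distance
never exceeds $2tW\le10k$.

Define a metric $w_0$ in which $\#$ is at distance $W$ from everything else,
all other gap costs are one, and all other substitutions cost two. For $a$
in $A_i$ and $b$ in $B_i$, let $w_{a,b}$ be obtained by lowering the
distance between $a$ and $b$ to one. These functions are metrics because all
nonzero distances that do not involve $\#$ are one or two. We have
$D(A_i,B_i)=2k$ under $w_0$ and $D(A_i,B_i)=2k-1$ under $w_{a,b}$. By
Lemmas~\ref{lem:removal} and~\ref{lem:gadget}, the distance after the
insertions for $Z_i$ is $4k$ under $w_0$ and $4k-1$ under $w_{a,b}$.

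Run the algorithm on these two metrics with the same random bits. The runs
agree until the pair $\{a,b\}$ is queried. The answer $4k$ has probability
at least $2/3$ in the first run and at most $1/3$ in the second. Hence the
run on $w_0$ queries $\{a,b\}$ with probability at least $1/3$. Summing over
the $rk^2$ pairs gives at least $rk^2/3=\Omega(nk)$ expected queries.
\end{proof}

\begin{remark}
Lemma~\ref{lem:gadget} also gives a reduction over three symbols. Let $A$
and $B$ be binary strings of length $\ell\ge W$ with unit costs, and let
$0<\gamma<1$. Initialization in $O(n^{2-\gamma})$ time on equal strings,
followed by $O(\ell/W)$ updates in $O((W\ell)^{1-\gamma})$ time each, would
compute their edit distance in $O(\ell^{2-\gamma})$ time.
\end{remark}

\begingroup
\raggedright
\begin{thebibliography}{MTW26}

\bibitem[AV26]{AV26}
Josh Alman and Virginia Vassilevska Williams.
Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse
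lopsided graphs. arXiv:2610.06783, 2026.

\bibitem[BGK25]{BGK25}
Itai Boneh, Egor Gorbachev, and Tomasz Kociumaka.
Bounded weighted edit distance: Dynamic algorithms and matching lower
bounds. In \emph{ESA}, 2025. arXiv:2507.02548.

\bibitem[CKM20]{CKM20}
Panagiotis Charalampopoulos, Tomasz Kociumaka, and Shay Mozes.
Dynamic string alignment. In \emph{CPM}, 2020.

\bibitem[CKW22]{CKW22}
Panagiotis Charalampopoulos, Tomasz Kociumaka, and Philip Wellnitz.
Faster pattern matching under edit distance. In \emph{FOCS}, 2022.
arXiv:2204.03087.

\bibitem[CKW23]{CKW23}
Alejandro Cassis, Tomasz Kociumaka, and Philip Wellnitz.
Optimal algorithms for bounded weighted edit distance. In \emph{FOCS}, 2023.

\bibitem[DKK26]{DKK26}
Debarati Das, Evangelos Kipouridis, and Tomasz Kociumaka.
Metric weighted edit distance: $(3+\varepsilon)$-approximation in
$\softO_\varepsilon(N^{1.6})$ time. arXiv:2609.20796, 2026.

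\bibitem[GGK25]{GGK25}
Pawe{\l} Gawrychowski, Egor Gorbachev, and Tomasz Kociumaka.
Core-sparse Monge matrix multiplication: Improved algorithm and
applications. In \emph{ESA}, 2025. arXiv:2408.04613.

\bibitem[GK25]{GK25}
Egor Gorbachev and Tomasz Kociumaka.
Bounded edit distance: Optimal static and dynamic algorithms for small
integer weights. In \emph{STOC}, 2025. arXiv:2404.06401.

\bibitem[Hua88]{Hua88}
Xiaoqiu Huang.
A lower bound for the edit-distance problem under an arbitrary cost
function. \emph{Information Processing Letters}, 27(6), 1988.

\bibitem[LV88]{LV88}
Gad M. Landau and Uzi Vishkin.
Fast string matching with $k$ differences.
\emph{Journal of Computer and System Sciences}, 37(1):63--78, 1988.

\bibitem[MSU97]{MSU97}
Kurt Mehlhorn, Rajamani Sundar, and Christian Uhrig.
Maintaining dynamic sequences under equality tests in polylogarithmic time.
\emph{Algorithmica}, 17:183--198, 1997.

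\bibitem[MTW26]{MTW26}
Ethan Mader, Borna Tavasoli, and Jihan Wang.
A strongly subquadratic $(3+\varepsilon)$-approximation for weighted edit
distance over arbitrary metrics. arXiv:2609.14873, 2026.

\bibitem[Ove83]{Ove83}
Mark H. Overmars.
\emph{The Design of Dynamic Data Structures}. Springer, 1983.

\bibitem[Tis15]{Tis15}
Alexander Tiskin.
Fast distance multiplication of unit-Monge matrices.
\emph{Algorithmica}, 71(4):859--888, 2015.

\bibitem[Wan26]{Wan26}
Jihan Wang.
Bounded weighted edit distance with metric costs. arXiv:2611.13984, 2026.

\end{thebibliography}
\endgroup

\end{document}
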